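\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\centerline{\Large\bf A $2L$-Parameter Representation for QCD}
\vskip 1 truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
In four dimensions, the $\alpha$-representation of an $L$-loop gauge theory graph is reduced to $2L$
integrations, for any number of legs and in any covariant gauge. With a cut-off, simple rules give a
piecewise rational integrand. An absolutely convergent $2L$-fold integral of a piecewise algebraic
function still exists for arbitrary kinematics and after renormalization by subtractions. The number
$2L$ cannot be lowered. The conjectured bound $2L-2$ on the rigidity of Feynman integrals follows, in
a Hodge-theoretic form.
\end{abstract}
\vskip 1 truecm

The $\alpha$-representation of a gauge theory graph has one integration per line, that is $3L+n-3$
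integrations for a cubic graph with $L$ loops and $n$ legs. Hong Tuan \cite{HT} proposed to obtain its
integrand, in the Feynman gauge, from the scalar one by $\alpha$-derivatives. The corolla differential
\cite{KSS} later produced it from derivatives with respect to auxiliary momenta. Neither construction
lowers the number of integrations. The branch representation \cite{HHM} leaves at most $3L-4$ of them
for $L\ge2$, but its integrand is itself an integral of one-loop type. One expects $2L$ integrations of
an elementary function to suffice \cite{Tips}, in line with the conjectured bound on weights
\cite{Brown} (see \cite{Yuan} for a recent bound on symbol lengths in one process). The closest result
is due to Srednyak and Sterman \cite{SS}. They observed that in signature $(2,2)$ all denominators are
linear in half of the loop variables, and they derived a $2L$-fold representation for {\it scalar,
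ultraviolet convergent} graphs in that signature. We use their observation. It does not extend to
numerators as it stands: we shall see that the residues can fail to be integrable already for a
convergent triangle. Here we obtain $2L$ integrations {\it for any numerator, for divergent and
renormalized graphs, and for all four-dimensional kinematics}. We also show that the Hodge structures
involved have level at most $2L-2$. This is a precise form of the rigidity bound which was proved in
\cite{Best} for massless scalar graphs with $2L+2$ lines, and conjectured there in general.

Let $G$ be a connected graph with $I$ lines and $L\ge1$ loops. As loop momenta $q_1,\dots,q_L$ we take
those of the chords, the lines outside a chosen spanning tree. In any covariant gauge the Feynman
integrand is a polynomial $N(q)$, of degree at most $r$ say, times scalar propagators. A gluon line may
carry two such propagators. Nothing else about QCD will be used. We describe a four-vector $k$ by two
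two-vectors,
\begin{equation}\label{xy}
x=(k_0+k_3,\;k_1+ik_2),\qquad y=(k_0-k_3,\;-k_1+ik_2),\qquad k^2=x\cdot y .
\end{equation}
Let $n_0=0$, and let $n_1,n_2$ be the null vectors with $y=0$ and $x=(1,0)$, $(0,1)$. We fix
$M\ge r+3$ and attach to each line $\ell$ the cut-off
\begin{equation}\label{cut}
\prod_{a=0}^{2}\left[\frac{-\Lambda^2}{(k_\ell+\lambda n_a)^2-\Lambda^2+i\varepsilon}\right]^M .
\end{equation}
For $\lambda=0$ this is a Lorentz invariant cut-off of Pauli--Villars type. The shift $\lambda$ is what
will allow us to treat numerators, and it will be removed later.

From now on $e$ labels all denominators, including those of (\ref{cut}), and each is given its own
$m_e^2$ and its own $\varepsilon_e>0$. Write $q_j=(X_j,Y_j)$. The momentum in the denominator $e$ is
$x_e=\sum_jc_{ej}X_j+\xi_e$, $y_e=\sum_jc_{ej}Y_j+\eta_e$, where $c_{ej}=0,\pm1$ and $(\xi_e,\eta_e)$ is
made of external momenta and of the shift. Then
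\begin{equation}\label{D}
\begin{gathered}
D_e=x_e\cdot y_e-m_e^2+i\varepsilon_e=v_e(X)\cdot Y+w_e(X),\\
v_e=(c_{e1}x_e,\dots,c_{eL}x_e),\qquad w_e=x_e\cdot\eta_e-m_e^2+i\varepsilon_e .
\end{gathered}
\end{equation}
Each of $X$, $Y$ and $v_e$ has $2L$ components. We use
$i/D_e=\int_0^\infty d\alpha_e\exp(i\alpha_eD_e)$ and define
\begin{equation}\label{tau}
\begin{gathered}
\tau_{jk}=\sum_e\alpha_ec_{ej}c_{ek},\qquad U=\det\tau,\qquad W=\sum_e\alpha_ew_e(\bar X),\\
\bar X=-\tau^{-1}\sum_e\alpha_ec_e\,\xi_e,\qquad \bar Y=-\tau^{-1}\sum_e\alpha_ec_e\,\eta_e .
\end{gathered}
\end{equation}
The product $UW$ is a homogeneous polynomial of degree $L+1$ in $\alpha$. The usual Gaussian
integration \cite{CK} gives the amplitude
\begin{equation}\label{F}
F_G=C_G\,(-i/16\pi^2)^L\,(i\Lambda^2)^{3MI}\,\Phi,
\end{equation}
\begin{equation}\label{Phi}
\Phi=\int_0^\infty\prod_ed\alpha_e\;\frac{e^{iW}}{U^2}
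\Big[\exp\Big(i\sum_{j,k}\tau^{-1}_{jk}\,\partial_{X_j}\cdot\partial_{Y_k}\Big)N\Big](\bar X,\bar Y),
\end{equation}
where $C_G$ collects the coupling, colour and symmetry factors. The constant $C_G(-i/16\pi^2)^L$ is
left out whenever we count integrations.

We start from (\ref{Phi}), and not from the rules of \cite{HT}, because those rules treat the lines of
a spanning tree as uncorrelated. For $k_1\cdot k_2$ on two tree lines of a triangle at zero external
momenta they give zero, whereas (\ref{Phi}) gives the factor $2i/(\alpha_1+\alpha_2+\alpha_3)$.

Two bounds will be needed. First, by Cramer's rule and the Cauchy--Binet formula,
$\bar X=U^{-1}\sum_T(\det c_T)^2\big(\prod_{e\in T}\alpha_e\big)X_T$. Here $T$ runs over the sets of $L$
denominators with $\det c_T\ne0$, and $X_T$ solves $x_e=0$ for $e\in T$. The weights are positive and
add up to one. So $\bar X$, and likewise $\bar Y$, is bounded uniformly in $\alpha$. Second, if $A_j$ is
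the sum of the $\alpha$'s carried by the chord $j$, then $\tau\ge{\rm diag}(A_j)$, and
\begin{equation}\label{bound}
U^{-2}\big(1+\|\tau^{-1}\|\big)^r\le\prod_jA_j^{-2}\;\Big(1+\sum_jA_j^{-1}\Big)^r .
\end{equation}
Each chord carries more than $3M$ parameters, so (\ref{bound}) is integrable against
$\exp(-\delta\sum\alpha_e)$ for any $\delta>0$. Hence (\ref{Phi}) converges absolutely as soon as
${\rm Im}\,W\ge\delta\sum\alpha_e$.

Let us first assume that all $\xi_e,\eta_e,m_e^2$ are real and that $\lambda\ne0$. By (\ref{xy}) this
includes Minkowski momenta with vanishing second component. Up to a Lorentz transformation, it
therefore includes all two- and three-point functions and all physical four-point processes. For a
smooth function $f$ of compact support and $J\in{\mathbb R}^{2L}$, put
\begin{equation}\label{Z}
Z_f(\alpha,J)=U^{-2}\,f(\bar X+\tau^{-1}J)\;e^{iW-iJ\cdot\bar Y}.
\end{equation}
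Write $N=\sum_\nu N_\nu(X)Y^\nu$. Let $\chi$ be smooth, of compact support, and equal to one near the
closure of the set of all $\bar X(\alpha)$. The exponential operator in (\ref{Phi}) translates $Y$ by
$i\tau^{-1}\partial_X$. The integrand of (\ref{Phi}) is therefore
\begin{equation}\label{gen}
\sum_\nu(i\partial_J)^\nu Z_{\chi N_\nu}(\alpha,J)\Big|_{J=0}.
\end{equation}
By (\ref{bound}), up to $r$ derivatives in $J$ may be taken outside the $\alpha$-integral.

On the chord $j$, a denominator of (\ref{cut}) with $a=1,2$ differs from one with $a=0$ by
$\lambda Y_j^a$ plus a constant. In each of the $M$ triples, one denominator thus grows at least like
$|Y_j|$, while $|D_e|\ge\varepsilon_e$ for all $e$. Uniformly in $X$,
\begin{equation}\label{decay}
\prod_e|D_e|^{-1}\le{\rm const}\prod_j(1+|Y_j|)^{-M}.
\end{equation}
The same differences show that the $v_e(X)$ span ${\mathbb R}^{2L}$ for {\it every} $X$. We may now define
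\begin{equation}\label{h}
h(X,J)=\int\frac{d^{2L}Y}{(2\pi)^{2L}}\,e^{-iJ\cdot Y}\prod_e\frac{i}{D_e},\qquad
\rho(X)=N(X,i\partial_J)\,h(X,J)\Big|_{J=0}.
\end{equation}
Because $M\ge r+3$, the function $h$ and its $J$-derivatives up to order $r$ are continuous in $(X,J)$.

At fixed $X$, map the finite measure $\exp(i\sum\alpha_ew_e)\prod d\alpha_e$ to ${\mathbb R}^{2L}$ by
$J=\sum\alpha_ev_e(X)$. The image has Fourier transform $\prod i/D_e$, so its density is $h(X,J)$. At
fixed $\alpha$, the same relation reads $J=\tau(X-\bar X)$. {\it Its Jacobian is $U^2$, which in four
dimensions is exactly the denominator of (\ref{Z}).} Moreover $\sum\alpha_ew_e(X)=W-J\cdot\bar Y$. For a
test function $\varphi$ we thus have, all integrals being absolutely convergent,
\begin{equation}\label{key}
\begin{split}
\int dJ\,\varphi(J)\int d\alpha\,Z_f(\alpha,J)
&=\int dX\,f(X)\int d\alpha\;\varphi\Big(\sum\alpha_ev_e\Big)\,e^{i\sum\alpha_ew_e}\\
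&=\int dJ\,\varphi(J)\int dX\,f(X)\,h(X,J).
\end{split}
\end{equation}
By continuity, $\int d\alpha\,Z_f=\int dX\,fh$ for every $J$. Then (\ref{gen}) gives
$\Phi=\int dX\,\chi\rho$.

The factor $\chi$ can be dropped. Suppose that $X$ is not one of the $\bar X(\alpha)$. Then
$\sum\alpha_ev_e(X)=0$ has no solution with all $\alpha_e>0$. By Stiemke's theorem of the alternative,
there is a $Y^*\ne0$ with $v_e\cdot Y^*\ge0$ for all $e$. Along a line $Y+tY^*$, all poles of
$N\prod i/D_e$ lie in ${\rm Im}\,t<0$. This rational function is integrable on almost every such line,
so its integral vanishes, and $\rho(X)=0$. Hence
\begin{equation}\label{main}
\Phi=\int d^{2L}X\,\rho(X),\qquad\hbox{with $\rho$ continuous and of compact support.}
\end{equation}

We compute $\rho$ by partial fractions, as in the theory of Jeffrey--Kirwan residues \cite{BV} (see
\cite{RR} for their use in loop energy integrals). For a set $B$ of $2L$ denominators let
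$\Delta_B(X)=\det(v_e)_{e\in B}$. If $\Delta_B\ne0$ we call $B$ a basis, and we denote by $Y_B(X)$ the
solution of the linear equations $D_e=0$, $e\in B$. For $e\notin B$,
\begin{equation}\label{DBe}
\Delta_{Be}(X)=\Delta_B\,D_e(X,Y_B)=\pm\det(v_f,w_f)_{f\in B\cup\{e\}}
\end{equation}
is a polynomial in which $\varepsilon_e$ enters only through $i\varepsilon_e\Delta_B$. We take the
$\varepsilon_e$ generic, so that none of these polynomials vanishes identically, and we take $X$ outside
their zeros. Then
\begin{equation}\label{pf}
\prod_e\frac1{D_e}=\sum_B\;\prod_{e\in B}\frac1{D_e}\;\prod_{e\notin B}\frac1{D_e(X,Y_B)} .
\end{equation}
Indeed, consider a product of more than $2L$ factors $1/D$ whose $v$'s span ${\mathbb R}^{2L}$. Choose
among them a basis $B$ and one more factor $e$, and write $v_e=\sum_{f\in B}a_fv_f$. Multiply by
$1=(D_e-\sum a_fD_f)/D_e(X,Y_B)$. Each non-zero term loses one factor, and its $v$'s still span.
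Repeating this, we reach a sum over bases with $Y$-independent coefficients. These are found by
multiplying by $\prod_eD_e$ and setting $Y=Y_B$.

Let $K_B$ be the cone of positive combinations of the $v_e$, $e\in B$. For these $2L$ denominators the
map $\alpha\mapsto J$ is one to one onto $K_B$, has Jacobian $|\Delta_B|$, and satisfies
$\sum\alpha_ew_e=-J\cdot Y_B$. So $\prod_{e\in B}i/D_e$ is the Fourier transform of the function equal to
$e^{-iJ\cdot Y_B}/|\Delta_B|$ on $K_B$ and to zero elsewhere. With (\ref{pf}), this gives $h(X,J)$ for all
$J$ outside the hyperplanes spanned by the $v_e$. Let $\zeta$ lie outside these hyperplanes. A fixed
generic $\zeta$ does so for almost all $X$. We apply $N(X,i\partial_J)$ and let $J\to0$ along $\zeta$,
which is allowed because the derivatives of $h$ are continuous. The result is
\begin{equation}\label{rho}
\rho(X)=\sum_{B:\ \zeta\in K_B}\frac{N(X,Y_B)}{|\Delta_B|}\prod_{e\notin B}\frac{i}{D_e(X,Y_B)} .
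\end{equation}
Remove from ${\mathbb R}^{2L}$ the zeros of those $\Delta_B$ which do not vanish identically. Near any
remaining point we can choose $\zeta$ so that the list of bases in (\ref{rho}) is constant. Thus $\rho$
is a single rational function $R_\Omega$ on each connected component $\Omega$ of what remains.

We now turn to arbitrary kinematics. By linearity we may take $N$ to be a monomial. Let $s$ denote the
components of the independent external momenta, together with $\lambda$, the $m_e^2$ and the
$\varepsilon_e$, and let all of these be complex. Let ${\cal D}$ be the set of $s$ for which
${\rm Im}\,W\ge\delta\sum\alpha_e$ holds for some $\delta>0$ and all $\alpha$. It is open, since
$W/\sum\alpha_e$ is a polynomial in $s$ with uniformly bounded coefficients. It is connected, since
adding a large positive number to all the $\varepsilon_e$ moves any path into it. It contains all
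Minkowski momenta with $\lambda=0$, real masses and $\varepsilon_e>0$. By (\ref{bound}), $\Phi$ is
holomorphic on ${\cal D}$.

Let $H\subset{\mathbb P}^{2L}$ be the union of the hyperplane at infinity and of the hypersurfaces
$\Delta_B=0$ and $\Delta_{Be}=0$, the latter also with $\varepsilon\to-\varepsilon$ so that $H$ has real
equations. By Hironaka's theorem \cite{Hir}, blow-ups with smooth centres, defined over ${\mathbb Q}(s)$,
give a smooth projective variety ${\cal X}_s$ on which $H$, the zeros of the $R_\Omega$ and of their
conjugates, and the exceptional divisors have simple normal crossings. For $s$ outside a proper
algebraic set $\Sigma$, these data form a smooth and topologically locally trivial family. Let $E$ be
the union of the strict transform of $H$ and of the exceptional divisors. Let $P_\Omega\subset E$ be
the polar divisor of $R_\Omega\,d^{2L}X$, and $E_\Omega$ the union of the other components of $E$.

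Take $s\notin\Sigma$ real, as in (\ref{main}). In local coordinates on ${\cal X}_s$, the lift of $\Omega$
is a union of orthants and the form is a monomial times an invertible function. Since the integral
converges absolutely, the closure $\Gamma_\Omega$ of this lift avoids $P_\Omega$. (This argument is taken
from \cite{BB}.) Its boundary lies in $E_\Omega$. Therefore
\begin{equation}\label{per}
\Phi(s)=\sum_\Omega\int_{\Gamma_\Omega(s)}R_\Omega(X,s)\,d^{2L}X,\qquad
\Gamma_\Omega(s)\in H_{2L}({\cal X}_s\setminus P_\Omega,\,E_\Omega\setminus P_\Omega).
\end{equation}
Transporting the classes $\Gamma_\Omega$ continues the right-hand side analytically along any path that
avoids $\Sigma$. The two sides agree on a real open set, and ${\cal D}\setminus\Sigma$ is connected. So
{\it (\ref{per}) holds on all of ${\cal D}\setminus\Sigma$, with the same rational functions}. Only the
chains have become complex.

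To reach $\Sigma$ and to remove the cut-off, we need a class of integrals which is stable under limits.
A set or function is called semialgebraic if it, or its graph, is described by finitely many polynomial
equations and inequalities with rational coefficients. We say that a function $F(s)$ on a semialgebraic
set is {\it $d$-fold} if
\begin{equation}\label{fold}
F(s)=\int_{{\mathbb R}^d}f(X,s)\,d^dX ,
\end{equation}
where the integral converges absolutely for each $s$, and the real and imaginary parts of $f$ are
semialgebraic in $(X,s)$ jointly. A $d$-fold function is also $(d+1)$-fold. Sums of $d$-fold functions
are $d$-fold, and in a product the numbers $d$ add.

The function $\Phi$ is $2L$-fold on ${\cal D}\setminus\Sigma$. Indeed, by Hardt's theorem \cite{BCR},
this set is a finite union of connected semialgebraic sets over each of which ${\cal X}_s$, with the
components of $E$, is semialgebraically trivial. On each of them we represent $\Gamma_\Omega$ by
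simplices of a semialgebraic triangulation of one fibre, carry these along, and pull the forms back to
standard simplices. The integrals converge absolutely, because the forms are regular on the chains and
compact semialgebraic sets have finite volume.

Suppose now that $F(s,t)$ is $d$-fold and that, for each $s$,
\begin{equation}\label{exp}
F(s,t)=\sum_{\gamma\le0,\ j\ge0}c_{\gamma j}(s)\,t^\gamma\log^jt+o(1),\qquad t\to0^+,
\end{equation}
with a finite sum. We call $c_{00}$ the finite part. It is the limit of $F$ when there is one. We claim
that {\it $c_{00}$ is again $d$-fold, and $c_{0j}=0$ for $j>d$}. The proof follows the method used to
show that Laurent coefficients are periods \cite{BB,BW}, but it keeps count of the variables. We may
take $f$ real, and we first fix $s$.

The graph of $f$ over small $t>0$ is given by sign conditions on polynomials $Q_i(X,t,f)$, among which
we include $t$ and $f$. It lies in an algebraic hypersurface of dimension $d+1$. We drop the components
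on which $\omega=f\,d^dX\,dt/t$ vanishes, and resolve the rest \cite{Hir}. This gives a smooth projective
variety on which $t$ is a map to ${\mathbb P}^1$, and on which the divisors of $\omega$ and of the
non-zero $Q_i$ have simple normal crossings. Choose $t_0>0$ within the domain of $F$, and below the
finitely many positive critical values of $t$ on the components of these divisors.

Cover the variety by finitely many charts $g_i\ne0$, $i=1,\dots,K$, where the $g_i$ are forms of a
common degree. We do this so that each chart has functions $z_0,\dots,z_d$ which are local coordinates
at all its points, and in which the non-zero $Q_i$ and $\omega$ are monomials times invertible
functions. In particular $t=u\,z^m$ and $\omega=u'z^a\,d^{d+1}z$. Fix an integer $R$ larger than
$\sum_j|a_j|$ in every chart. The functions $\max(0,\,g_i^2/\sum_kg_k^2-1/2K)^{R+1}$, divided by their
sum, form a semialgebraic $C^R$ partition of unity $\chi_i$ on the real points, with compact supports
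in the charts. Let $\theta(t)$ be semialgebraic and $C^R$, equal to one near $0$ and to zero for
$|t|\ge t_0/2$. Then, for ${\rm Re}\,\kappa$ large,
\begin{equation}\label{mel}
\int_0^\infty\theta(t)\,t^{\kappa-1}F\,dt=\sum_{\rm charts}\ \sum_{\rm orthants}\
\int_{z_j>0}z^{a+\kappa m}\,\psi(z,\kappa)\,d^{d+1}z .
\end{equation}
Here $\psi$ is the sum of $\pm\chi_i\,\theta\,|u'|\,|u|^\kappa$ over those points of the graph which have
the given coordinates. In a given orthant, membership of the graph depends only on the signs of the
invertible factors, so it is locally constant. Hence $\psi$ is $C^R$ up to the boundary of the orthant,
and it has compact support.

If $m_j<0$, then $t=\infty$ on $z_j=0$, and $\psi$ vanishes near that face. It also does so if $m_j=0$
and $a_j<0$. Otherwise the face would border the graph at a point with $0<t<t_0$. The level set of $t$
would cross it transversally there, and $\int|f|\,d^dX$ would diverge. In both cases we absorb the power
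of $z_j$ into $u$ and $u'$. Now all $m_j\ge0$, and $m_j>0$ whenever $a_j<0$, which also justifies
(\ref{mel}). In each variable with $a_j<0$ we use
\begin{equation}\label{tay}
\begin{split}
\int_0^\infty z^{a+\kappa m}\psi\,dz={}&\sum_{k<-a}\frac{\psi^{(k)}(0)}{k!\,(a+k+1+\kappa m)}\\
&+\int_0^\infty z^{a+\kappa m}\Big[\psi-{\bf 1}_{z<1}\sum_{k<-a}\psi^{(k)}(0)\frac{z^k}{k!}\Big]dz .
\end{split}
\end{equation}
Consider a resulting term in which $b$ variables have been set to zero. Its prefactor has a pole of
order at most $b$ at $\kappa=0$. It multiplies an integral, over $d+1-b$ variables, of $z^{\kappa m}$
times a bounded function of bounded support. This integral is holomorphic in a half-plane containing
$\kappa=0$. The residue therefore involves at most $b-1$ derivatives in $\kappa$, that is at most $b-1$
factors $\log z_j$ or $\log|u|$. We write each of them as
\begin{equation}\label{log}
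\log A=\int_0^1\frac{(A-1)\,d\beta}{1+\beta(A-1)},
\end{equation}
and perform the subtractions (\ref{tay}) under the $\beta$-integrals. The integrand is then
semialgebraic. It is absolutely integrable, since $|u|$ is bounded above and below on the support and
the integrand of (\ref{log}) has a fixed sign. The number of variables is at most
\begin{equation}
(d+1-b)+(b-1)=d .
\end{equation}

On the other hand, the transform of the remainder in (\ref{exp}) is holomorphic for
${\rm Re}\,\kappa>0$ and is $o(1/\kappa)$ as $\kappa\to0^+$. Being meromorphic, it is regular at $0$. The
polar part of (\ref{mel}) at $0$ is thus $\sum_j(-1)^jj!\,c_{0j}\,\kappa^{-j-1}$. The residue is $c_{00}$,
and $c_{0j}=0$ for $j>d$ because $b\le d+1$.

It remains to let $s$ vary. On an irreducible ${\mathbb Q}$-variety of parameters, we construct the
resolution and the charts over its function field. They specialize outside a proper subvariety, to which
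we apply induction on the dimension. On each of the finitely many resulting pieces, $t_0$ can be chosen
semialgebraic in $s$, and the final integrand is semialgebraic in all its arguments by the
Tarski--Seidenberg theorem \cite{BCR}. This proves the claim.

Fix a rational point $s_0\notin\Sigma$. For every $s\in{\cal D}$, the point $s+t(s_0-s)$ lies in
${\cal D}\setminus\Sigma$ for small $t>0$, and $\Phi$ at this point tends to $\Phi(s)$. So $\Phi$ is
$2L$-fold on all of ${\cal D}$, including $\lambda=0$, equal $\varepsilon_e$ and exceptional momenta.
Next, let the counterterms be defined by values or Taylor coefficients of the cut-off subgraphs at given
momenta, as in BPHZ or momentum subtraction, with $M$ large enough for all numerators that occur. The
subtracted graph is a finite sum of products of functions $\Phi$ whose loop numbers add up to $L$, with
rational coefficients in the parameters. It is $2L$-fold as well. Applying the claim repeatedly, we
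conclude:

\medskip
\noindent{\it For any $L$-loop graph, any numerator and any four-dimensional kinematics, the cut-off
amplitude, with or without these subtractions, is $2L$-fold. So is every function obtained from it by
successive limits or finite parts (\ref{exp}), such as $\Lambda\to\infty$, $\varepsilon\to0$, vanishing
masses, or legs going on shell.}
\medskip

The number $2L$ cannot be lowered in this statement. The massless three-point ladder with
$p_1^2=p_2^2=t\,p_3^2$ grows like $\log^{2L}t$, as its known expression \cite{UD} shows. By the second part
of the claim it is not $(2L-1)$-fold.

Formula (\ref{per}) also limits the geometry of an amplitude. The {\it level} of a Hodge structure is the
largest $|p-q|$ with $h^{p,q}\ne0$. It is $0$ for polylogarithms, $1$ for an elliptic curve and $k$ for a
Calabi--Yau $k$-fold. We first show that no component of $E$ has a non-zero holomorphic form of top degree.
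This is clear for the exceptional divisors, which are ruled, and for the hyperplane at infinity.

Let $V$ be a component of $\Delta_{Be}=0$, and $X$ a general point of $V$. By (\ref{DBe}), there is a
non-zero complex $\alpha$, supported on $B\cup\{e\}$, with
\begin{equation}\label{ker}
\sum_f\alpha_fv_f(X)=0,\qquad\sum_f\alpha_fw_f(X)=0 .
\end{equation}
Conversely, every $X$ which solves (\ref{ker}) lies on $\Delta_{Be}=0$. There are two cases. Suppose
that $U(\alpha)=0$. The first equation is linear in $X$, with the singular matrix $\tau$ acting on both
components. Its solutions form an affine space of dimension at least two, on which the second equation
is one linear condition. So $V$ contains a line through $X$. If this happens for general $X$, then $V$
is covered by lines. Otherwise $U(\alpha)\ne0$, and (\ref{ker}) says that $X=\bar X(\alpha)$ and
$W(\alpha)=0$. Then $V$ is dominated by a component of $UW=0$ in ${\mathbb P}^{2L}$. This is either the
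whole space, or a hypersurface of the same dimension as $V$ and of degree at most $L+1\le2L$, whose
geometric genus is zero by adjunction. In all these cases a smooth model of $V$ has no top form. For
$\Delta_B=0$ only the first equation of (\ref{ker}) is present, and $V$ is covered by lines or
unirational.

The weight-graded pieces of the cohomology dual to (\ref{per}) are subquotients of sums of Tate twists
of the cohomology of ${\cal X}_s$, of the components of $E$, and of their intersections \cite{Del,PS}.
The intersections have dimension, hence level, at most $2L-2$. The components have dimension $2L-1$ and
$h^{2L-1,0}=0$. The variety ${\cal X}_s$ is rational, so $h^{2L,0}=h^{2L-1,0}=h^{2L,1}=0$. Thus {\it for
$s\in{\cal D}\setminus\Sigma$, $\Phi(s)$ is a period of a mixed Hodge structure of level at most $2L-2$}.

In particular, $\Phi$ is a component of a solution of a linear differential system with regular
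singularities, the Gauss--Manin system \cite{Del}. Each irreducible factor of its monodromy occurs in a
polarizable variation of Hodge structure of level at most $2L-2$. This property survives sums and
algebraic substitutions such as $s+t(s_0-s)$, and in products the levels add. It also survives finite
parts. Indeed, at generic $s$ the solutions of a regular system have convergent expansions in powers of
$t$ and $\log t$. The coefficients up to a given order obey a regular system in $s$, which is an iterated
extension of pieces of the nearby cycle system at $t=0$ \cite{Del}. By Schmid's theorems \cite{Sch}, the
nearby cycles of a polarizable variation carry a mixed Hodge structure whose graded pieces are again
polarizable variations, and whose Hodge filtration has the same jumps as before. These jumps lie in an
interval of length $2L-2$. By conjugation, $q$ lies in that interval as well as $p$. Therefore:

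\medskip
\noindent{\it At generic points of any algebraic family of kinematics, each amplitude of the previous
statement obeys a regular differential system whose irreducible monodromy factors all occur in
variations of Hodge structure of level at most $2L-2$.}
\medskip

\noindent For instance, local monodromies on these factors have Jordan blocks of size at most $2L-1$
\cite{Sch}. This excludes the Picard--Fuchs operator of a maximally degenerating family of Calabi--Yau
varieties of dimension above $2L-2$. The dimension $2L-2$ is the one found in the examples of
\cite{Best}.

The explicit part of the construction amounts to the following rules, valid for real $\xi_e,\eta_e$,
$\lambda\neq0$ and generic $\varepsilon_e>0$.

i) Write the Feynman integrand of $G$ in the chosen covariant gauge, and attach the factor (\ref{cut})
to each line.

ii) Split each momentum as in (\ref{xy}), and read off the vectors $v_e(X)$ from (\ref{D}).

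iii) Choose a generic $\zeta\in{\mathbb R}^{2L}$. Keep the sets $B$ of $2L$ denominators for which
$\zeta$ is a positive combination of the $v_e(X)$, $e\in B$.

iv) For each such $B$, put its denominators on shell by solving $2L$ linear equations for $Y$.
Evaluate the rest of the integrand there, and divide by $|\Delta_B|$.

v) Add these terms, and only then integrate over $X$:
\begin{equation}\label{final}
F_G=C_G\Big(\frac{-i}{16\pi^2}\Big)^L(i\Lambda^2)^{3MI}\int d^{2L}X\sum_{B:\ \zeta\in K_B}
\frac{N(X,Y_B)}{|\Delta_B(X)|}\prod_{e\notin B}\frac{i}{D_e(X,Y_B)} .
\end{equation}
The sum is independent of $\zeta$, continuous and of compact support. For other kinematics, and after
the cut-off is removed, our integrands come from a resolution of singularities and are not in closed
form. The rigidity bound is proved in the Hodge-theoretic sense stated above, and we do not construct
the polylogarithms in terms of which \cite{Best} phrases it. All statements hold graph by graph. The
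cut-off is not gauge invariant, and dimensional regularization is not covered.

Finally, let us test (\ref{rho}) on a triangle with the factor (\ref{cut}) left out. Here
$v_e=X+\xi_e$. Let $\beta_e$ be the barycentric coordinates of $X$ with respect to the three points
$-\xi_e$, which span an area ${\cal A}>0$. Then $\sum\beta_ev_e=0$ and $\sum\beta_eD_e=W(\beta)$. For the
basis which omits $e$, we have $|\Delta_B|=2{\cal A}|\beta_e|$ and $D_e(X,Y_B)=W(\beta)/\beta_e$. Take
$N=1$. Inside the triangle exactly one basis contributes. Outside, either none does or two cancel. Since
$d^2X=2{\cal A}\,d\beta_1d\beta_2$, we get $\Phi=i\int d\beta_1d\beta_2/W(\beta)$, which is (\ref{Phi})
integrated over the scale of the $\alpha$'s. Take instead $N=D_3-D_2$, which is linear in the loop
momentum, so that the graph still converges. The sum becomes
$i\,{\bf 1}_{\zeta\in K_{12}}/|\Delta_{12}|-i\,{\bf 1}_{\zeta\in K_{13}}/|\Delta_{13}|$. It depends on
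$\zeta$, and it is not integrable along two sides of the triangle. This is the failure of the scalar
method for gauge theory numerators, and the null shifts in (\ref{cut}) are what removes it.

\end{document}
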